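\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\SB}{\mathcal B}
\newcommand{\SP}{\mathcal P}
\newcommand{\SQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\hs}{\hat\sigma}
\newcommand{\parte}[1]{\bigskip\bigskip\centerline{\bf #1}\medskip}

\title{Besov spaces on grids that are not good}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Smania proved that, on a measure space with a good grid, the atomic Besov norm can be computed from mean oscillations, from Haar coefficients, or from an atomic decomposition that depends linearly on the function. We remove the geometric assumptions on the grid by passing to an equilibrium measure. For $p=q\geq1$ every nested grid is allowed, and the linear decomposition is optimal up to the factor $2e$. This is the best universal constant. For every other pair $(p,q)$ some nested grid has no bounded linear decomposition. If one keeps only the upper bound in the definition of a good grid, such a decomposition always exists exactly when $p\geq 1$, whatever $q$ is.
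\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Atomic decompositions have been a standard description of Besov spaces since Frazier and Jawerth \cite{fj}. For low regularity the atoms can be piecewise constant, as in DeVore and Popov \cite{dp}, and then they make sense on any measure space with a sequence of partitions. Smania \cite{sm} took this as a definition. A function belongs to $\SB^s_{p,q}$ if it can be written as $\sum_Q c_Q|Q|^{s-1/p}1_Q$ with coefficients in $\ell^q(\ell^p)$, and its norm is the infimum of the costs of such representations. These spaces include the low regularity Besov spaces of compact homogeneous spaces \cite{sm2}, and they are used to study transfer operators \cite{as}.

An infimum over all representations is hard to work with. The main theorem of \cite{sm} (Theorem 15.1 and Corollary 15.2 there) replaces it, for $p,q\geq1$, by three explicit equivalent norms: a mean oscillation norm, a Haar norm, and the cost of one \emph{standard} representation, which is linear in the function. The partitions must form a \emph{good grid}, so that each element $Q$ and its parent $\hat Q$ satisfy
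\begin{equation}\label{good}
0<\lambda_1\leq |Q|/|\hat Q|\leq\lambda_2<1 .
\end{equation}
The constants blow up when $\lambda_1\to0$ or $\lambda_2\to1$. Good grids are also the setting of the later work \cite{mms}. For the dyadic grid, see \cite{gsu,os} for the limiting cases of the Haar characterisation.

One would like to have this theorem without \eqref{good} and for all exponents. Its literal statement fails once the lower bound is dropped (Remark \ref{mfails}). The cause is that averages are taken with respect to the given measure. In Part I we replace that measure by an equilibrium measure, and the scale $|Q|^s$ by an equilibrium potential. In Part II we obtain the following.
\medskip

\noindent{\it For $p=q\geq1$ the characterisations hold on every nested grid, with neither of the bounds \eqref{good} (Theorem \ref{diag}). The standard representation costs at most $2e$ times the norm, and no linear representation achieves a smaller universal constant (Theorem \ref{sharp}).}
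\medskip

\noindent{\it For $p\geq 1$ and every $q\in(0,\infty]$ they hold under the upper bound in \eqref{good} alone (Theorem \ref{contr}).}
\medskip

\noindent{\it Both ranges are exact. For all other exponents, some grid in the corresponding class has no bounded linear representation at all (Theorem \ref{neg}).}
\medskip

The Haar norms become square functions and require $p>1$. For $p=1$ martingale differences take their place. When $p\geq1$ and $q\neq p$, the norm on an arbitrary nested grid is still an infimum or a supremum of diagonal norms (Proposition \ref{off}).

The diagonal case is a trace problem for Sobolev functions on a weighted tree, and the closest earlier work is written in that language. For $p=2$, Kigami \cite{ki} described the traces by means of the hitting distribution and effective resistances. Bj\"orn, Bj\"orn, Gill and Shanmugalingam \cite{bbgs} treated regular trees with exponential weights. Fefferman and Klartag \cite{fk} constructed linear extension operators on finite radially symmetric binary trees, with a bound that diverges as $p\to1$ and as $p\to\infty$. They conjectured that no bound depending only on $p$ exists for general weights; see also Carruth and Israel \cite{ci}. This conjecture was recently refuted in \cite[Theorem 2.1]{ps}, which gives, for $1<p<\infty$, a linear extension operator on every finite weighted tree with a constant depending on $p$. That paper also gives a trace formula for finite trees, and its proof also uses a height function on the tree. So for finite trees and $1<p<\infty$ the qualitative statement is not new here. On the diagonal we add the bound independent of $p$, its sharp value $2e$, the endpoint $p=1$, infinite grids and the Haar basis. Part III states the consequence for trees. We do not determine the best constant for a fixed $p\notin\{1,2\}$.

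Several tools are borrowed. The recursion for capacities and the rescaling of equilibrium measures belong to potential theory on trees \cite{arsw,al}. Regrouping a grid according to a scale is in the spirit of the recalibration of Gu and Taibleson \cite{gt}. Averaging over geometric sequences of scales with ratio $e$ is familiar from online algorithms \cite{ck}.

\section{Notation}

Throughout, $s>0$, $p\in(0,\infty)$ and $q\in(0,\infty]$. We write $t'$ for the conjugate exponent of $t$, with $t'=\infty$ if $t\leq1$, and we put $\rho=\min\{1,p,q\}$. The phase space is a finite measure space $(I,m)$, and $|Q|=m(Q)$. We use $|\cdot|_p$ for the (quasi-)norms of $L^p(m)$ and $\ell^p$, and $\|\cdot\|$ for the norm of $L^p(\nu)$, where $\nu$ is defined in Section \ref{eq}. For $p\geq1$ let
$$A_p=2^{|1-2/p|}e\leq2e,\qquad K_p=p^{1/p}(p')^{1/p'}\in[1,2]\quad(K_1=1).$$

\parte{I. A CHANGE OF MEASURE.}

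\section{Nested grids and linear decompositions}

A {\bf nested grid} is a sequence $\SP=(\SP^k)_{k\geq0}$ of finite partitions of $I$ into sets of positive measure such that $\SP^0=\{I\}$ and $\SP^{k+1}$ refines $\SP^k$. Elements of different levels are regarded as distinct, so $\SP$ is a rooted tree. We write $\hat Q$ for the parent of $Q$, and $R\prec Q$ if $R$ is a strict descendant of $Q$. The grid is {\bf $\lambda$-contracting}, where $\lambda<1$, if $|Q|\leq\lambda|\hat Q|$ for all $Q\neq I$. A {\bf step function} is a finite linear combination of the functions $1_Q$.

We allow atoms $a_Q=\alpha_Q1_Q$ with arbitrary $\alpha_Q>0$. {\bf Souza's atoms} correspond to $\alpha_Q=|Q|^{s-1/p}$. For complex coefficients $c=(c_Q)_{Q\in\SP}$ put
$$b_k(c)=\Big(\sum_{Q\in\SP^k}|c_Q|^p\Big)^{1/p},\qquad |c|_{p,q}=|(b_k(c))_k|_q .$$
Let $\eps_k=\max_{Q\in\SP^k}|a_Q|_p$. As in \cite[Section 6]{sm}, the definition of the space requires a summability condition, which we always assume.
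\begin{itemize}
\item[G.] We have $\eps_k\to0$, and $\sum_k|\eps_kb_k|^{\min\{1,p\}}<\infty$ for every $b\in\ell^q$.
\end{itemize}
For $p\geq1$ the second part means that $\eps\in\ell^{q'}$. Souza's atoms on a contracting grid always satisfy G. If $|c|_{p,q}<\infty$, the series
$$\pi(c)=\sum_k\sum_{Q\in\SP^k}c_Qa_Q$$
converges in $L^p(m)$. The space $\SB_{p,q}(\alpha)$ consists of these sums, with
$$|f|_{\SB_{p,q}(\alpha)}=\inf\{|c|_{p,q}\colon \pi(c)=f\}.$$
We set this equal to $\infty$ outside the space. For Souza's atoms we write $\SB^s_{p,q}$.

A {\bf linear decomposition} is a linear map $T$ from the space to the coefficients such that $\pi(Tf)=f$ and $|Tf|_{p,q}\leq C|f|_{\SB_{p,q}(\alpha)}$ for all $f$. The least such $C$ is $|T|$. We write $T_kf=\sum_{Q\in\SP^k}(Tf)_Qa_Q$.

\section{The equilibrium measure}\label{eq}

In this section $p=q\in[1,\infty)$. By G, the numbers $\delta_k=|(\eps_j)_{j>k}|_{p'}$ are finite and tend to zero. Define
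$$\kappa(Q)=\inf\Big\{\sum_{R\prec Q}|c_R|^p\colon \sum_{R\prec Q}c_Ra_R=1_Q\text{ in }L^p(m)\Big\},$$
and define $\gamma(Q)$ in the same way with $R\preceq Q$. Then $\gamma(Q)\leq\alpha_Q^{-p}$. The disjointness of the children and H\"older's inequality give
\begin{equation}\label{kappa}
\kappa(Q)=\sum_{\hat R=Q}\gamma(R),\qquad |Q|\leq\delta_k^p\,\kappa(Q)\quad\text{for }Q\in\SP^k .
\end{equation}
In particular $0<\kappa(Q)<\infty$. Separating the coefficient of $a_Q$, we get
$$\gamma(Q)=\min\{|x|^p+|y|^p\colon\alpha_Qx+\kappa(Q)^{-1/p}y=1\}=|(\alpha_Q,\kappa(Q)^{-1/p})|_{p'}^{-p}.$$

Let $X$ be the compact space of infinite branches $x=(Q_k(x))_{k\geq0}$ of $\SP$, and identify $Q$ with the set of branches through it. The numbers $|Q|$ define a measure on $X$, whose $L^p$ space is isometric to the closure of the step functions in $L^p(m)$. So we may assume that $I=X$. By \eqref{kappa}, the rule
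$$\nu(I)=1,\qquad \nu(Q)=\nu(\hat Q)\,\frac{\gamma(Q)}{\kappa(\hat Q)}$$
defines a Borel probability on $X$, the {\bf equilibrium measure}. Put
$$\sigma(Q)=\Big(\frac{\nu(Q)}{\kappa(Q)}\Big)^{1/p},\qquad \hs(Q)=\Big(\frac{\nu(Q)}{\gamma(Q)}\Big)^{1/p},\qquad\tau(Q)=\|a_Q\|=\alpha_Q\nu(Q)^{1/p},$$
and $\sigma_*=\hs(I)$. The formulas above become
\begin{equation}\label{rec}
\hs(Q)=|(\tau(Q),\sigma(Q))|_{p'},\qquad\text{and}\qquad\hs(Q)=\sigma(\hat Q)\ \text{ if }Q\neq I .
\end{equation}
Hence $\sigma(Q_k(x))$ is non-increasing in $k$. Let $\sigma_\infty(x)$ be its limit.

\begin{lemma}\label{zero}
We have $\sigma_\infty=0$ almost everywhere, both for $m$ and for $\nu$.
\end{lemma}
\begin{proof}
By \eqref{kappa}, $\sum_{Q\in\SP^k}|Q|\sigma(Q)^p\leq\delta_k^p$. This proves the statement for $m$.

Fix $r>0$ and let $A=\{r\leq\sigma_\infty<2r\}$. Suppose that $r\leq\sigma(Q)<2r$. The maximal $R\prec Q$ with $\sigma(R)<r$ are disjoint, miss $A$, satisfy $\hs(R)\geq r$, and cover $Q$ up to an $m$-null set. Adding almost optimal representations of the functions $1_R$, we obtain
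$$(2r)^{-p}\nu(Q)\leq\kappa(Q)\leq\sum_R\gamma(R)\leq r^{-p}\nu(Q\setminus A).$$
So every $x\in A$ satisfies $\nu(Q_k(x)\setminus A)\geq2^{-p}\nu(Q_k(x))$ for all large $k$. The martingale convergence theorem gives $\nu(A)=0$. Countably many such sets cover $\{\sigma_\infty>0\}$.
\end{proof}

Nothing forces $\nu$ to be absolutely continuous with respect to $m$, so we must say how a function in the space is seen by $\nu$.

\begin{proposition}[Trace]\label{trace}
If $|c|_{p,p}<\infty$, then $\sum_Qc_Qa_Q$ converges absolutely $\nu$-almost everywhere, and in $L^p(\nu)$, to a function $\pi_\nu(c)$. Moreover $\pi_\nu(c)=0$ if and only if $\pi(c)=0$. Consequently
$$f=\pi(c)\ \mapsto\ f^*=\pi_\nu(c)$$
is a well-defined linear injection of $\SB_{p,p}(\alpha)$ into $L^p(\nu)$ that fixes step functions.
\end{proposition}
\begin{proof}
By \eqref{rec}, along any branch through $Q$ the numbers $\tau(R)$, $R\prec Q$, have $\ell^{p'}$ norm at most $\sigma(Q)$. By H\"older's inequality,
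$$\Big(\sum_{R\prec Q}|c_R|a_R\Big)^p\leq\sigma(Q)^p\sum_{R\prec Q}|c_R|^p\frac{1_R}{\nu(R)} .$$
Integrating, we get
\begin{equation}\label{poin}
\Big\|\sum_{R\prec Q}|c_R|a_R\Big\|^p\leq\sigma(Q)^p\sum_{R\prec Q}|c_R|^p .
\end{equation}
The case $Q=I$ gives the convergence.

Let $F_k$ be the partial sum over the levels $j\leq k$, and let $F_k(Q)$ be its value on $Q\in\SP^k$. If $\pi(c)=0$ or $\pi_\nu(c)=0$, then $\sum_{R\prec Q}c_Ra_R=-F_k(Q)1_Q$ almost everywhere for the corresponding measure. It follows that
$$\kappa(Q)|F_k(Q)|^p\leq\sum_{R\prec Q}|c_R|^p,$$
by the definition of $\kappa$ in the first case and by \eqref{poin} in the second. Thus $\sum_{Q\in\SP^k}\kappa(Q)|F_k(Q)|^p\to0$. Since $|Q|\leq\delta_0^p\kappa(Q)$ and $\nu(Q)\leq\sigma_*^p\kappa(Q)$, we have $F_k\to0$ both in $L^p(m)$ and in $L^p(\nu)$.
\end{proof}

\section{Scales and Haar wavelets}\label{haar}

For $g\in L^p(\nu)$ let $g_Q$ be its $\nu$-average on $Q$, and let
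$$osc(g,Q)=\inf_{z\in\mathbb C}\|(g-z)1_Q\| .$$
Let $J_Q=(\sigma(Q),\hs(Q)]$, which may be empty if $p=1$. By Lemma \ref{zero}, the intervals $J_{Q_k(x)}$ partition $(0,\sigma_*]$ for $\nu$-almost every $x$. For $r>0$ define
$$\SQ_r=\{Q\colon r\in J_Q\},\qquad E_rg=\sum_{Q\in\SQ_r}g_Q1_Q,\qquad D_r=E_r-E_{er}.$$
If $r\leq\sigma_*$, then $\SQ_r$ is a countable partition modulo $\nu$, which gets finer as $r$ decreases, and $E_r$ is a conditional expectation. If $r>\sigma_*$, then $E_r=0$. Let $V_r$ be the range of $E_r$ in $L^p(\nu)$. Note that $1_R\in V_r$ whenever $\hs(R)\geq r$.

We use the unbalanced Haar wavelets of Girardi and Sweldens \cite{gs}, built from $\nu$. If $Q$ has at least two children, split them into two non-empty groups, and repeat inside each group until only single children remain. Let $\mathcal H_Q$ be the set of these splittings. For $S\in\mathcal H_Q$ let $\phi_S$ be a real function that is constant on each of the two groups and zero elsewhere, with mean zero and norm one in $L^2(\nu)$. Give it the scale $\sigma_S=\sigma(Q)$. Add the constant function $1$, with scale $\sigma_*$. Put $d_S=\int g\phi_S\,d\nu$.

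The $\phi_S$ span the step functions. Listed level by level in their order of construction, they form a martingale difference sequence. So for $1<p<\infty$ Burkholder's inequality \cite{bu} gives, for every subfamily $\mathcal G$,
\begin{equation}\label{burk}
\Big\|\sum_{S\in\mathcal G}d_S\phi_S\Big\|\asymp\Big\|\Big(\sum_{S\in\mathcal G}|d_S\phi_S|^2\Big)^{1/2}\Big\|,
\end{equation}
with constants depending only on $p$.

\parte{II. EXPLICIT NORMS.}

\section{Characterisations I: every nested grid}

Let $p=q\in[1,\infty)$ and $g\in L^p(\nu)$.

\subsection{Standard representation}
For $r\in J_Q$ the function $D_rg$ has a constant value $D_rg(Q)$ on $Q$. Define
$$k_Q^g=\frac1{\alpha_Q}\int_{J_Q}D_rg(Q)\,\frac{dr}r,\qquad N_{st}(g)=|k^g|_{p,p}.$$

\subsection{Martingale and Haar norms}
Define
\begin{align*}
N_{mart}(g)^p&=p\int_0^\infty r^{-p}\|D_rg\|^p\,\frac{dr}r,\\
N_{haar}(g)^p&=p\int_0^\infty r^{-p}\Big\|\Big(\sum_{r\leq\sigma_S<er}|d_S\phi_S|^2\Big)^{1/2}\Big\|^p\,\frac{dr}r .
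\end{align*}

\subsection{Mean oscillation}
Define
$$N_{osc}(g)^p=\gamma(I)\|g\|^p+\sum_{Q\in\SP}\frac{\kappa(Q)-\gamma(Q)}{\nu(Q)}\,osc(g,Q)^p .$$

\subsection{Comparison of the norms}

\begin{theorem}\label{diag}
Let $p\in[1,\infty)$ and let $\SP$ be any nested grid. Each of $N_{st}(g)$, $N_{mart}(g)$, $N_{osc}(g)$ is finite if and only if $g=f^*$ for some $f\in\SB_{p,p}(\alpha)$. In this case $f=\pi(k^g)$ and
\begin{align}
|f|_{\SB_{p,p}(\alpha)}&\leq N_{st}(g),\label{i1}\\
N_{st}(g)&\leq K_p^{-1}N_{mart}(g),\label{i2}\\
N_{mart}(g)&\leq A_pN_{osc}(g),\label{i3}\\
N_{osc}(g)&\leq K_p|f|_{\SB_{p,p}(\alpha)}.\label{i4}
\end{align}
In particular $f\mapsto k^{f^*}$ is a linear decomposition of norm at most $A_p\leq2e$.

If $p>1$, then $N_{haar}\asymp N_{mart}$ with constants depending only on $p$, and $(\phi_S)$ is an unconditional basis of $\SB_{p,p}(\alpha)$.
\end{theorem}

\begin{proof}
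We prove \eqref{i2} and \eqref{i3} for all $g\in L^p(\nu)$, and we show that $g$ is a trace whenever $N_{st}(g)<\infty$. With \eqref{i4}, this gives the first assertion.
\medskip

\noindent{\bf Proof of \eqref{i1}.} Let $r_k=\sigma(Q_k(x))$. Then
$$\sum_{j\leq k}\sum_{Q\in\SP^j}k^g_Qa_Q(x)=\int_{r_k}^\infty D_rg(x)\,\frac{dr}r=\int_{r_k}^{er_k}E_rg(x)\,\frac{dr}r .$$
For $\nu$-almost every $x$ we have $r_k\to0$, and $E_rg(x)\to g(x)$ as $r\to0$ by the martingale convergence theorem. So the series converges to $g$ almost everywhere. If $N_{st}(g)<\infty$, then $f=\pi(k^g)$ has trace $g$ and satisfies \eqref{i1}. By Proposition \ref{trace} it is the only function with this trace.
\medskip

\noindent{\bf Proof of \eqref{i2}.} If $p>1$, then $\int_{J_Q}r^{p'}dr/r=\tau(Q)^{p'}/p'$ by \eqref{rec}. H\"older's inequality gives
$$|k_Q^g|^p\leq\frac{p}{K_p^p}\,\nu(Q)\int_{J_Q}r^{-p}|D_rg(Q)|^p\,\frac{dr}r .$$
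This also holds for $p=1$, since then $\hs(Q)=\tau(Q)$ whenever $J_Q\neq\emptyset$. Now sum over $Q$ and use $\sum_{Q\in\SQ_r}\nu(Q)|D_rg(Q)|^p=\|D_rg\|^p$.
\medskip

\noindent{\bf Proof of \eqref{i3}.} Let $\omega(r)$ be the distance from $g$ to $V_r$. Then $\omega(r)^p=\sum_{Q\in\SQ_r}osc(g,Q)^p$ for $r\leq\sigma_*$, and $\omega(r)=\|g\|$ for $r>\sigma_*$. Since $p\int_{J_Q}r^{-p}dr/r=(\kappa(Q)-\gamma(Q))/\nu(Q)$ and $\sigma_*^{-p}=\gamma(I)$, we have
\begin{equation}\label{oscint}
N_{osc}(g)^p=p\int_0^\infty r^{-p}\omega(r)^p\,\frac{dr}r .
\end{equation}
The operator $D_r$ is an orthogonal projection in $L^2(\nu)$, and it has norm at most $2$ in $L^1(\nu)$ and in $L^\infty(\nu)$. By the Riesz--Thorin theorem its norm in $L^p(\nu)$ is at most $2^{|1-2/p|}$. It vanishes on $V_{er}$, so $\|D_rg\|\leq2^{|1-2/p|}\omega(er)$. A change of variables gives \eqref{i3}.
\medskip

\noindent{\bf Proof of \eqref{i4}.} Let $f=\pi(c)$, so that $g=\pi_\nu(c)$. If $p=1$, then $\omega(r)\leq\sum_{\hs(R)<r}|c_R|\tau(R)$, and \eqref{oscint} gives
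$$N_{osc}(g)\leq\sum_R|c_R|\frac{\tau(R)}{\hs(R)}\leq|c|_{1,1}.$$
If $p>1$, define for $t>0$
$$u_t=\sum_{Q\colon t^{1/p'}\in J_Q}\tau(Q)^{-p'}c_Qa_Q .$$
The terms have disjoint supports, and each $Q$ occurs for an interval of values of $t$ of length $\tau(Q)^{p'}$. Since $p+p'=pp'$, we get
$$g=\int_0^\infty u_t\,dt,\qquad\int_0^\infty\|u_t\|^p\,dt=\sum_Q|c_Q|^p .$$
We have $u_t\in V_r$ for $t\geq r^{p'}$, so $\omega(r)\leq\int_0^{r^{p'}}\|u_t\|\,dt$. Substituting $y=r^{p'}$ in \eqref{oscint} and using Hardy's inequality,
$$N_{osc}(g)^p\leq\frac p{p'}\int_0^\infty\Big(\frac1y\int_0^y\|u_t\|\,dt\Big)^pdy\leq\frac p{p'}(p')^p|c|_{p,p}^p=K_p^p|c|_{p,p}^p .$$
Taking the infimum over $c$ proves \eqref{i4}.
\medskip

\noindent{\bf The Haar system.} We have $E_r\phi_S=\phi_S$ if $\sigma_S\geq r$, and $E_r\phi_S=0$ otherwise. Hence $D_rg=\sum_{r\leq\sigma_S<er}d_S\phi_S$, and \eqref{burk} gives $N_{haar}\asymp N_{mart}$. The norm $N_{haar}$ is monotone in the numbers $|d_S|$, so by dominated convergence the Haar series converges unconditionally in it.
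\end{proof}

\section{Characterisations II: off the diagonal}

\subsection{Contracting grids}
Let $\SP$ be $\lambda$-contracting, take Souza's atoms, and put $\vt=\lambda^s$. For $p\geq1$ let $\nu$ be the equilibrium measure of $\SB^s_{p,p}$. The same measure will serve for every $q$. For $g\in L^p(\nu)$ put
$$\tilde k^g_Q=|Q|^{1/p-s}(g_Q-g_{\hat Q}),\qquad M_{st}(g)=|\tilde k^g|_{p,q},$$
where $g_{\hat I}=0$. Let $M_{osc}(g)$ be the $\ell^q$ norm of the sequence
$$O_{-1}=\frac{\|g\|}{\sigma_*},\qquad O_k=\Big(\sum_{Q\in\SP^k}\sigma(Q)^{-p}osc(g,Q)^p\Big)^{1/p},\quad k\geq0 .$$
Define $M_{haar}(g)$ in the same way, with $|g_I|$ in place of $\|g\|$ and with $\|(\sum_{S\in\mathcal H_Q}|d_S\phi_S|^2)^{1/2}\|$ in place of $osc(g,Q)$.

There is also a norm that involves only $m$, defined by best approximation as in \cite{dp}. Let $w_k=\sum_{Q\in\SP^k}|Q|^{-s}1_Q$. For $f\in L^p(m)$ let $U_k=\min_h|w_k(f-h)|_p$, where $h$ is constant on the elements of $\SP^{k-1}$, and $h=0$ if $k=0$. Put $M_m(f)=|(U_k)_k|_q$.

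\begin{theorem}\label{contr}
Let $\SP$ be $\lambda$-contracting and $q\in(0,\infty]$.
\begin{itemize}
\item[A.] Let $p\in[1,\infty)$. The trace $\pi(c)\mapsto\pi_\nu(c)$ is well defined and injective on $\SB^s_{p,q}$. Each of $M_{st}(g)$, $M_{osc}(g)$ and, if $p>1$, $M_{haar}(g)$ is finite if and only if $g=f^*$ for some $f\in\SB^s_{p,q}$, and it is then equivalent to $|f|_{\SB^s_{p,q}}$. The map $f\mapsto\tilde k^{f^*}$ is a linear decomposition.
\item[B.] Let $p\in(0,\infty)$. Then $M_m(f)\asymp|f|_{\SB^s_{p,q}}$ for every $f\in L^p(m)$.
\end{itemize}
The constants depend only on $\vt$, $p$ and $q$.
\end{theorem}

\begin{proof}
Given $c$ with $|c|_{p,q}<\infty$, write $b_j=b_j(c)$ and $f_j=\sum_{Q\in\SP^j}c_Qa_Q$. Young's inequality in $\ell^{q/\rho}$ gives
\begin{equation}\label{conv}
\Big|\Big(\Big(\sum_{j\geq k}(\vt^{j-k}b_j)^\rho\Big)^{1/\rho}\Big)_k\Big|_q\leq(1-\vt^\rho)^{-1/\rho}|c|_{p,q}.
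\end{equation}

\noindent{\it Proof of A.} If $R$ lies $i$ generations below $Q$, then $|a_R|_p\leq\vt^i|a_Q|_p$. So H\"older's inequality gives $|Q|^{1/p}\leq\Gamma|Q|^s\kappa(Q)^{1/p}$ with $\Gamma=|(\vt^i)_{i\geq1}|_{p'}$. That is, $\sigma(Q)\leq\Gamma\tau(Q)$. Since $|(1/\Gamma,1)|_{p'}=1/\vt$, it follows from \eqref{rec} that
\begin{equation}\label{decay}
\sigma(Q)\leq\vt\hs(Q),\qquad(1-\vt)\hs(Q)\leq\tau(Q)\leq\hs(Q).
\end{equation}
Therefore, both for $\mu=m$ and for $\mu=\nu$,
$$|a_R|_{L^p(\mu)}\leq(1-\vt)^{-1}\vt^i|a_Q|_{L^p(\mu)},$$
and $\sum_jf_j$ converges absolutely in both spaces. Suppose that the sum vanishes for one of the two measures, say $\mu$. Write
$$\sum_{j\leq k}f_j=\sum_{Q\in\SP^k}y_Qa_Q=-\sum_{j>k}f_j\qquad\mu\text{-a.e.}$$
Dividing by $|a_Q|_{L^p(\mu)}$ on each $Q\in\SP^k$ and taking norms, we get $|y|_p\leq(1-\vt)^{-1}\sum_{j>k}\vt^{j-k}b_j$, which is bounded in $k$. So $\sum_{j\leq k}f_j$ has norm $O(\vt^k)$ for both measures. Hence the trace is well defined and injective.

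Let $g=\pi_\nu(c)$. On each $Q\in\SP^k$ subtract the constant $\sum_{j\leq k}f_j$. By \eqref{decay},
$$O_k\leq\sum_{j>k}\vt^{j-k-1}b_j\qquad(k\geq-1).$$
By \eqref{conv}, $M_{osc}(f^*)\leq C|f|_{\SB^s_{p,q}}$.

Now let $g\in L^p(\nu)$ be arbitrary and put
$$\Delta_k=\Big(\sum_{R\in\SP^k}\hs(R)^{-p}\nu(R)|g_R-g_{\hat R}|^p\Big)^{1/p}.$$
Then $\Delta_k\leq2O_{k-1}$. Replacing $\hs$ by $\tau$ in this formula gives $b_k(\tilde k^g)$, so $\Delta_k\leq b_k(\tilde k^g)\leq(1-\vt)^{-1}\Delta_k$. Thus $M_{st}(g)\leq2(1-\vt)^{-1}M_{osc}(g)$. The partial sums of $\sum\tilde k^g_Qa_Q$ form the martingale of $g$. So if $M_{st}(g)<\infty$, the function $\pi(\tilde k^g)$ has trace $g$ and norm at most $M_{st}(g)$. Finally
$$\sum_{S\in\mathcal H_Q}d_S\phi_S=\sum_{\hat R=Q}(g_R-g_Q)1_R,$$
so for $p>1$ we get $M_{haar}(g)\asymp|(\Delta_k)_k|_q$ from \eqref{burk}.
\medskip

\noindent{\it Proof of B.} We have $w_k\leq\vt^{j-k}w_j$ for $j\geq k$, and $|w_jf_j|_p=b_j$. If $f=\pi(c)$, the choice $h=\sum_{j<k}f_j$ gives $U_k^\rho\leq\sum_{j\geq k}(\vt^{j-k}b_j)^\rho$, and \eqref{conv} applies. Conversely, suppose that $M_m(f)<\infty$, and let $h_{k-1}$ attain $U_k$. Then $h_k\to f$ in $L^p(m)$, and $|w_k(h_k-h_{k-1})|_p^\rho\leq U_k^\rho+U_{k+1}^\rho$. So $f=\sum_k(h_k-h_{k-1})$ is a representation of cost at most $2^{1/\rho}M_m(f)$.
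\end{proof}

\begin{remark}\label{mfails}
On a good grid $w_k\asymp w_{k-1}$, so $M_m$ is equivalent to the oscillation norm of \cite{sm}. The standard coefficients of \cite{sm} are the numbers $\tilde k_Q$ computed with $m$ in place of $\nu$. They do not work on all contracting grids. Suppose that $\hat Q$ splits into $Q$, which has half of its measure, and $N$ further sets of equal measure. The atom $a_Q$ has norm at most $1$, but the coefficients of $a_Q$ computed with $m$ have $\ell^p$ norm $N^s/2$ on those $N$ sets.
\end{remark}

\subsection{Arbitrary nested grids}
For a positive sequence $u$, let $u\alpha$ denote the weights $u_k\alpha_Q$, $Q\in\SP^k$, and define $\alpha/u$ similarly. Theorem \ref{diag} computes each diagonal norm below up to an absolute factor.

\begin{proposition}\label{off}
Let $p\geq1$, $q\neq p$ and $1/t=|1/p-1/q|$. For every $f\in L^p(m)$,
$$|f|_{\SB_{p,q}(\alpha)}=\begin{cases}\inf_u|f|_{\SB_{p,p}(u\alpha)}&\text{if }q<p,\\ \sup_u|f|_{\SB_{p,p}(\alpha/u)}&\text{if }q>p.\end{cases}$$
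Here $u$ runs over the positive sequences with $|u|_t\leq1$ for which the diagonal space satisfies {\rm G}.
\end{proposition}
\begin{proof}
If $q<p$, every such diagonal space satisfies G by H\"older's inequality, and $|b|_q=\inf_u|b/u|_p$ for every sequence $b$. This proves the first formula.

Let $q>p$ and let $M$ be the supremum. H\"older's inequality gives $M\leq|f|_{\SB_{p,q}(\alpha)}$. There is an admissible sequence $u^0$: normalise $\eps^{q'/t}$ if $p>1$, and if $p=1$ normalise any positive $u\in\ell^{q'}$ with $\eps_k/u_k\to0$. Suppose that $M<\infty$ and fix $\delta\in(0,1)$. The set
$$K=\Big\{c\colon\delta\sum_k(u^0_kb_k(c))^p\leq M^p+1,\ \pi(c)=f\Big\}$$
is convex. It is compact for coordinatewise convergence, because the tails of $\pi(c)$ are uniformly small by G. Let $v\geq0$ be supported in $\{0,\dots,n\}$, with $|v|_{t/p}\leq1$. Then $u_k^p=\delta(u_k^0)^p+(1-\delta)v_k$ defines an admissible $u$, so $\min_{c\in K}\sum_ku_k^pb_k(c)^p\leq M^p$. This sum is convex and lower semicontinuous in $c$, and affine in $v$. The minimax theorem \cite{sion} gives one $c\in K$ that works for all these $v$. Hence $(1-\delta)|(b_k(c))_{k\leq n}|_q^p\leq M^p$. By compactness one $c$ works for all $n$. Let $\delta\to0$.
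\end{proof}

\section{The constant $2e$ is sharp}

\begin{theorem}\label{sharp}
Let $\SP$ be the $N$-adic grid of $[0,1)$, with $N\geq3$, and let $\vt=N^{-s}$. Every linear decomposition of $\SB^s_{1,1}$ satisfies
$$|T|\geq2e\Big(1-\frac2N\Big)\frac{\vt\log(1/\vt)}{1-\vt}.$$
The right-hand side tends to $2e$ as $N\to\infty$ with $s=1/N$.
\end{theorem}
\begin{proof}
The compact group of automorphisms of the rooted tree acts isometrically and continuously on the coefficients and on $\SB^s_{1,1}$, and it commutes with $\pi$. After averaging over the group, we may assume that $T$ commutes with it.

Let $P_j$ be the conditional expectation on $\SP^j$ for $m$, with $P_{-1}=0$. For $n\geq k$, the map $T_k$ acts on the range of $P_n$ by a matrix whose entry at $(Q,Q')$ depends only on the level of the last common ancestor of $Q$ and $Q'$. Such a matrix is a linear combination of $P_0,\dots,P_n$. So $T_k$ acts on the range of $P_i-P_{i-1}$ as a scalar $u_{ki}$. We have $u_{ki}=0$ for $i>k$, and $\sum_ku_{ki}=1$.

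Fix a branch $(R_j)$ and let $\psi_j=1_{R_j}/|R_j|$. Then $|\psi_i|_{\SB^s_{1,1}}\leq\vt^{-i}$ and
$$T_k\psi_i=u_{ki}\psi_i+\sum_{j<i}(u_{kj}-u_{k,j+1})\psi_j .$$
The sets $R_j\setminus R_{j+1}$ are disjoint and carry the mass $1-1/N$ of $\psi_j$, so $|\sum t_j\psi_j|_1\geq(1-2/N)\sum|t_j|$. Also $b_k(Tf)=\vt^{-k}|T_kf|_1$. With $v_{ki}=|u_{ki}|$ and $M=|T|/(1-2/N)$, we obtain for every $i$
\begin{equation}\label{row}
\sum_k\vt^{i-k}\Big(v_{ki}+\sum_{j<i}|v_{kj}-v_{k,j+1}|\Big)\leq M .
\end{equation}
Let $z\in(0,1)$ and $y=z\vt$. Multiply \eqref{row} by $z^i$ and sum over $i$. Then add the case $i=0$ once more, with the weight $1/(1-y)$. This gives
$$\sum_k\vt^{-k}L(v_k)\leq\frac M{1-z}+\frac M{1-y},\qquad\text{where }L(v)=\sum_{i\geq0}y^i\Big(v_i+\frac{|v_i-v_{i-1}|}{1-y}\Big),$$
with $v_k=(v_{ki})_i$ and the convention $v_{-1}=0$ in $L$.

Suppose that $v$ is the indicator of an interval $\{a,\dots,a+n-1\}\subset\{0,\dots,k\}$. Then $L(v)=2y^a/(1-y)$. Using $e^x\geq ex$,
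$$\vt^{-k}L(v)\geq\frac{2z^a\vt^{1-n}}{1-y}\geq\frac{2e\vt\log(1/\vt)}{1-y}\sum_iz^iv_i .$$
The first and the last expressions are additive when a non-negative sequence is decomposed into its superlevel sets, and these into their maximal intervals. So the inequality between them holds for $v=v_k$. Since $\sum_kv_{ki}\geq1$, we conclude that
$$\frac{2e\vt\log(1/\vt)}{(1-y)(1-z)}\leq\frac M{1-z}+\frac M{1-y}.$$
Multiply by $1-z$ and let $z\to1$.
\end{proof}

\section{Grids with no linear decomposition}

\begin{theorem}\label{neg}
Let $s>0$, $p\in(0,\infty)$ and $q\in(0,\infty]$.
\begin{itemize}
\item[A.] The space $\SB^s_{p,q}$ has a linear decomposition on every contracting grid if and only if $p\geq1$.
\item[B.] It has one on every nested grid satisfying {\rm G} if and only if $p=q\geq1$.
\end{itemize}
The counterexamples consist of dyadic intervals of $[0,1)$ and generate the Borel sets.
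\end{theorem}

The positive statements follow from Theorems \ref{diag} and \ref{contr}. Let $\mathcal D^M$ be the partition of $[0,1)$ into $2^M$ equal intervals.

\begin{proof}[Proof of A]
Let $p<1$ and $\SP^k=\mathcal D^{k!}$ for $k\geq1$. Put $N_k=2^{k!}$. Suppose that $T$ is a linear decomposition, and let $T_{<k}=\sum_{j<k}T_j$. For $Q\in\SP^k$ we have $|1_Q|_{\SB^s_{p,q}}\leq N_k^{s-1/p}$, so
$$|T_{<k}1_Q|_p^p\leq|1_Q|_p^p+\sum_{j\geq k}|T_j1_Q|_p^p\leq\frac1{N_k}+|T|^pN_k^{sp-1}\sum_{j\geq k}N_j^{-sp}\leq\frac C{N_k}.$$
The function $T_{<k}1_Q$ is constant on the elements of $\SP^{k-1}$, so its supremum norm is at most $(CN_{k-1}/N_k)^{1/p}$. Summing over $Q\in\SP^k$,
$$|T_{<k}1|_\infty\leq N_k(CN_{k-1}/N_k)^{1/p}\to0 .$$
This contradicts $T_{<k}1\to1$ in $L^p(m)$.
\end{proof}

\begin{proof}[Proof of B]
By A we may assume that $p\geq1$ and $q\neq p$.

After the level zero, the grid consists of consecutive finite blocks of levels, numbered $\ell=1,2,\dots$. A block is described by a finite set $\Lambda$ and by integers $d(i,k)\geq0$, non-decreasing in $k$, where $i\in\Lambda$ and $k$ runs over the block. These data are given below. Choose a large $M=M_\ell$ and distinct intervals $I_i\in\mathcal D^M$, $i\in\Lambda$. The partition $\SP^k$ is obtained from $\mathcal D^M$ by cutting each $I_i$ into $2^{d(i,k)}$ equal parts. The lengths of the blocks do not depend on the numbers $M_\ell$. So we can let $M_\ell$ grow so fast that the grid is nested and
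\begin{equation}\label{tail}
\sum_{k\text{ after block }\ell}\eps_k\leq2^{-s(M_\ell+1)}/\ell .
\end{equation}
In particular G holds.

Suppose that $T$ is a linear decomposition, and fix a block. Let $h_i$ and $h_i^*$ be the usual Haar function of $I_i$, normalised in $L^p(m)$ and in $L^{p'}(m)$ respectively. Put $\theta_{ik}=\int h_i^*\,T_kh_i\,dm$, so that $\sum_k\theta_{ik}=1$. If $k$ precedes the block or $d(i,k)=0$, then $\theta_{ik}=0$, and we omit these pairs from all sums. For the other pairs let $\eta_{ik}=2^{-s(M+d(i,k))}$ inside the block, and $\eta_{ik}=\eps_k$ after it. Inside the block, representing $h_i$ on the single level $k$ costs $1/\eta_{ik}$.
\medskip

\noindent{\bf Claim.} {\it There is $C$, independent of the block, such that for all $x\in\mathbb C^\Lambda$}
\begin{equation}\label{claim}
\Big(\sum_k\Big(\sum_i\Big|\frac{x_i\theta_{ik}}{\eta_{ik}}\Big|^p\Big)^{q/p}\Big)^{1/q}\leq C\max_{\xi_i=\pm1}\Big|\sum_i\xi_ix_ih_i\Big|_{\SB^s_{p,q}},
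\end{equation}
{\it with the usual change if $q=\infty$.}
\medskip

Indeed, by H\"older's inequality on each $I_i$, the vector $(\eta_{ik}^{-1}\int h_i^*\,T_kf\,dm)_i$ has $\ell^p$ norm at most $b_k(Tf)$. Take $f_\xi=\sum_i\xi_ix_ih_i$ with independent random signs. Then $x_i\theta_{ik}=\mathbb E\,\xi_i\int h_i^*\,T_kf_\xi\,dm$, so the inner norm in \eqref{claim} is at most $\mathbb E\,b_k(Tf_\xi)$. This suffices if $q=\infty$. Otherwise $\mathbb E\,b_k(Tf_\xi)\leq C_q(\mathbb E\,b_k(Tf_\xi)^q)^{1/q}$, by Jensen's inequality for $q\geq1$ and by Kahane's inequality \cite[Theorem 4.7]{lt} for $q<1$. Summing over $k$ proves the Claim.
\medskip

\noindent{\it Case 1: $q>1$.} Let $n=2\ell^2$, $\Lambda=\{1,\dots,n\}$, $t=\ell^{1/q-1/p}$ and $B=\max\{1,t\}$. Choose an integer $N$ with $2^{-sN}\leq n^{-2}$. The block consists of stages $j=0,\dots,n$. Stage $j$ has $L_j=\lceil y_j^{q'}\rceil$ levels, where $y_0=B/t$ and $y_j=B2^{sjN}$ for $j\geq1$. Thus $y_j\leq L_j^{1/q'}\leq2y_j$. For $k$ in stage $j$ set
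$$d(i,k)=\begin{cases}1+jN&\text{if }j\in\{0,i\},\\1+(j+1)N&\text{otherwise,}\end{cases}$$
and $\beta_{ij}=L_j^{1/q'}\eta_{ik}$. With $\beta=B2^{-s(M+1)}$ we have
$$\beta/t\leq\beta_{i0}\leq2\beta/t,\qquad\beta\leq\beta_{ii}\leq2\beta,\qquad\beta_{ij}\leq2\beta/n^2\ \text{ for }j\notin\{0,i\}.$$
We can spread all the terms $\xi_ix_ih_i$ evenly over stage $0$, or each of them evenly over its own stage $i$. So the right-hand side of \eqref{claim} is at most $C\beta^{-1}\min\{t|x|_p,|x|_q\}$. Let $\Theta_{ij}$ be the sum of the $\theta_{ik}$ over stage $j$. Minkowski's and H\"older's inequalities on each stage give
\begin{equation}\label{stage}
\Big(\sum_j\Big(\sum_i\Big|\frac{x_i\Theta_{ij}}{\beta_{ij}}\Big|^p\Big)^{q/p}\Big)^{1/q}\leq\frac C\beta\min\{t|x|_p,|x|_q\}.
\end{equation}
Take for $x$ a coordinate vector. By \eqref{stage}, $|\Theta_{ij}|\leq2C/n^2$ for $j\notin\{0,i\}$. By \eqref{claim}, $|\theta_{ik}|\leq C\eps_k/\beta$ after the block. With \eqref{tail}, for large $\ell$ and every $i$ we get
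$$|\Theta_{i0}|+|\Theta_{ii}|\geq1-2C/\ell\geq1/2 .$$
So there is a set $F$ of $\ell^2$ indices such that either $|\Theta_{i0}|\geq1/4$ for all $i\in F$, or $|\Theta_{ii}|\geq1/4$ for all $i\in F$. For $x$ supported in $F$, \eqref{stage} gives $t|x|_p\leq8C|x|_q$ in the first case, and $|x|_q\leq8Ct|x|_p$ in the second. But the ratio $t|x|_p/|x|_q$ equals $t$ for a coordinate vector and $1/t$ for $x=1_F$. In both cases $\ell^{|1/p-1/q|}\leq8C$, which is false for large $\ell$.
\medskip

\noindent{\it Case 2: $q\leq1$.} Here $q<p$. The block has $2^\ell$ levels. Let $\Lambda$ consist of the block and of the intervals of levels obtained from it by repeated halving, down to length two. Choose $N$ with $2^{\ell-sN}\leq1/\ell$. For $J\in\Lambda$ let $d(J,k)$ be $0$ before $J$, $1$ on $J$, and $1+N$ after $J$. Put $\beta=2^{-s(M+1)}$.

If the intervals in the support of $x$ have a common level, we can use that level alone, so the right-hand side of \eqref{claim} is at most $C|x|_p/\beta$. In particular $|\theta_{Jk}|\leq C\eta_{Jk}/\beta$. Hence, for large $\ell$,
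$$\sum_{k\in J}|\theta_{Jk}|\geq1-2C/\ell\geq1/2 .$$
So each $J$ has a half $J'$ on which this sum is at least $1/4$. Start from the whole block and pass repeatedly from $J$ to $J\setminus J'$. We get $\ell$ nested elements of $\Lambda$ whose halves $J'$ are disjoint. Apply \eqref{claim} to the indicator of this family. Since $q\leq1$, it gives $\ell^{1/q}/4\leq C\ell^{1/p}$, which is false for large $\ell$.
\end{proof}

\begin{remark}
In B some sets are repeated on consecutive levels. In the range $sp<1$ this can be avoided. By cutting off very short pieces, construct a nested grid $\mathcal Z$ of intervals of $[0,1)$ in which every interval has two children, $\sum_{Z\in\mathcal Z^k}|Z|^{1-sp}\leq2$, and some $Z_k\in\mathcal Z^k$ contains $[0,1/2]$. In the product grid $\SP^k\times\mathcal Z^k$ every element splits. The map $f\mapsto f\otimes1$ has norm at most $2^{1/p}$. If $c$ represents $f\otimes1$, then the numbers $|Z_k|^{s-1/p}c_{Q\times Z_k}$ represent $f$. So a linear decomposition for the product would give one for $\SP$.
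\end{remark}

\parte{III. APPLICATIONS.}

\section{The isomorphic type of $\SB^s_{p,p}$}

\begin{corollary}
For $p\in[1,\infty)$ and every nested grid satisfying {\rm G}, the space $\SB^s_{p,p}$ is isomorphic to $\ell^p$.
\end{corollary}
\begin{proof}
The space has infinite dimension, since $\eps_k\to0$. If $T$ is given by Theorem \ref{diag}, then $T\pi$ is a bounded projection of $\ell^p$ onto an isomorphic copy of it. By Pe\l czy\'nski's theorem \cite{pe}, every infinite-dimensional complemented subspace of $\ell^p$ is isomorphic to $\ell^p$.
\end{proof}

\section{Linear extension on weighted trees}

Consider a finite tree with positive weights $W_{uv}$ on its edges. For a function $F$ on the vertices, let $\mathcal E_p(F)$ be the $\ell^p$ norm, over the edges, of $W_{uv}(F(u)-F(v))$. The next result replaces the constants of \cite{fk} and \cite[Theorem 2.1]{ps} by an absolute one. It covers the endpoints and the inhomogeneous norms raised in the closing remarks of \cite{fk}. For $p=\infty$, the existence of some absolute constant also follows from Matou\v sek's theorem \cite{ma}.

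\begin{corollary}
Let $p\in[1,\infty]$ and let $Y$ be a non-empty set of vertices. There is a linear operator $H$ extending functions from $Y$ to the tree such that
$$\mathcal E_p(Hf)\leq A_p\,\mathcal E_p(F)\leq2e\,\mathcal E_p(F)$$
for every extension $F$ of $f$. The same holds if terms $W_uF(u)$, with $W_u>0$, are included in the $\ell^p$ norm. For $p=1$, no constant smaller than $2e$ works for all trees.
\end{corollary}
\begin{proof}
Let $p<\infty$ and choose a root $o\in Y$. Delete the vertices that neither belong to $Y$ nor have a descendant in $Y$; the extension will be continued to them by constants. Attach an infinite ray below each point of $Y$. The result is the tree of a nested grid on $Y$, which we endow with the counting measure. For $\eta\in(0,1)$ put $\alpha_o=1/\eta$, put $\alpha_v=1/W_{v\hat v}$ at the other old vertices, and give the weight $\eta2^{-j}$ to the $j$-th new vertex of each ray. Then G holds.

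The increments of an extension $F$ give a representation of $f$ of cost at most $\mathcal E_p(F)+\eta|f(o)|$. Let $T$ be the linear decomposition of Theorem \ref{diag}, and put $H_\eta f(v)=\sum_{u\succeq v}\alpha_u(Tf)_u$. Then
$$\mathcal E_p(H_\eta f)\leq|Tf|_{p,p}\leq A_p(\mathcal E_p(F)+\eta|f(o)|),$$
and $|H_\eta f-f|\leq\eta|Tf|_{p,p}$ on $Y$. The operators $H_\eta$ are therefore bounded in a finite-dimensional space, and any limit point as $\eta\to0$ will do. For $p=\infty$, take a limit point as $p\to\infty$. To include a term $W_uF(u)$, join $u$ to a new vertex at which the value zero is prescribed.

Finally, suppose that a constant $M$ works for all trees when $p=1$. Take the levels $k\leq n$ of the grid in Theorem \ref{sharp}, with $W_{Q\hat Q}=1/\alpha_Q$, and add a vertex $\hat I$ with the prescribed value zero. Prescribe the values of $P_nf$ on $\SP^n$. Since $P_na_R=(|R|/|Q|)^sa_Q$ for $R\preceq Q\in\SP^n$, every representation of $f$ gives one of $P_nf$ on these levels, of no larger cost. So the increments of the extension define linear maps $T^{(n)}\colon\SB^s_{1,1}\to\ell^1$ of norm at most $M$, with $\pi T^{(n)}=P_n$. By G, the map $\pi$ is continuous on bounded sets for coordinatewise convergence. Hence the coordinatewise limit of $T^{(n)}$ along a free ultrafilter is a linear decomposition of norm at most $M$. Theorem \ref{sharp} gives $M\geq2e$.
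\end{proof}

\begin{thebibliography}{99}
\bibitem{as} A. Arbieto and D. Smania, \emph{Transfer operators and atomic decomposition}, arXiv:1903.06943.
\bibitem{al} N. Arcozzi and M. Levi, \emph{Equilibrium measures on trees}, arXiv:1811.05194.
\bibitem{arsw} N. Arcozzi, R. Rochberg, E. Sawyer and B. D. Wick, \emph{Potential theory on trees, graphs and Ahlfors regular metric spaces}, arXiv:1010.4788.
\bibitem{bbgs} A. Bj\"orn, J. Bj\"orn, J. T. Gill and N. Shanmugalingam, \emph{Geometric analysis on Cantor sets and trees}, J. Reine Angew. Math. 725 (2017).
\bibitem{bu} D. L. Burkholder, \emph{Martingale transforms}, Ann. Math. Statist. 37 (1966).
\bibitem{ci} J. Carruth and A. Israel, \emph{The Sobolev extension problem on trees and in the plane}, arXiv:2406.12097.
\bibitem{ck} M. Chrobak and C. Kenyon-Mathieu, \emph{Competitiveness via doubling}, SIGACT News 37 (2006).
\bibitem{dp} R. A. DeVore and V. A. Popov, \emph{Interpolation of Besov spaces}, Trans. Amer. Math. Soc. 305 (1988).
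\bibitem{fk} C. Fefferman and B. Klartag, \emph{Linear extension operators for Sobolev spaces on radially-symmetric binary trees}, arXiv:2301.13792.
\bibitem{fj} M. Frazier and B. Jawerth, \emph{Decomposition of Besov spaces}, Indiana Univ. Math. J. 34 (1985).
\bibitem{gsu} G. Garrig\'os, A. Seeger and T. Ullrich, \emph{Basis properties of the Haar system in limiting Besov spaces}, arXiv:1901.09117.
\bibitem{gs} M. Girardi and W. Sweldens, \emph{A new class of unbalanced Haar wavelets that form an unconditional basis for $L_p$ on general measure spaces}, J. Fourier Anal. Appl. 3 (1997).
\bibitem{gt} C. Gu and M. Taibleson, \emph{Besov spaces on non-homogeneous martingales}, in Harmonic Analysis and Discrete Potential Theory, Plenum, 1992.
\bibitem{ki} J. Kigami, \emph{Dirichlet forms and associated heat kernels on the Cantor set induced by random walks on trees}, Adv. Math. 225 (2010).
\bibitem{lt} M. Ledoux and M. Talagrand, \emph{Probability in Banach Spaces}, Springer, 1991.
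\bibitem{mms} M. Marra, P. Morelli and D. Smania, \emph{Particle systems, dipoles and Besov spaces of distributions}, arXiv:2411.14352.
\bibitem{ma} J. Matou\v sek, \emph{Extension of Lipschitz mappings on metric trees}, Comment. Math. Univ. Carolin. 31 (1990).
\bibitem{os} P. Oswald, \emph{Multivariate Haar systems in Besov function spaces}, arXiv:2002.12917.
\bibitem{pe} A. Pe\l czy\'nski, \emph{Projections in certain Banach spaces}, Studia Math. 19 (1960).
\bibitem{ps} \emph{Planar Sobolev extension and trace}, preprint, December 2026, arXiv:2612.16956.
\bibitem{sion} M. Sion, \emph{On general minimax theorems}, Pacific J. Math. 8 (1958).
\bibitem{sm} D. Smania, \emph{Besov-ish spaces through atomic decomposition}, Anal. PDE 15 (2022), arXiv:1903.06937.
\bibitem{sm2} D. Smania, \emph{Classic and exotic Besov spaces induced by good grids}, J. Geom. Anal. 31 (2021), arXiv:1903.06941.
\end{thebibliography}

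\end{document}
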